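\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title{How incomputable can a robust theorem be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\set}[2]{\{\,{#1}\mid{#2}\,\}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\sbsq}{{\subseteq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Can}{\ensuremath{{2^\N}}}
\newcommand{\Bai}{\ensuremath{{\N^\N}}}
\newcommand{\ured}{\leqslant_u}
\newcommand{\nured}{\nleqslant_u}
\newcommand{\nred}{\leqslant_n}
\newcommand{\nnred}{\nleqslant_n}
\newcommand{\ueq}{\cong_u}
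\newcommand{\neqv}{\cong_n}
\newcommand{\PI}[2]{\ensuremath{\boldsymbol\Pi^{#1}_{#2}}}
\newcommand{\SI}[2]{\ensuremath{\boldsymbol\Sigma^{#1}_{#2}}}
\newcommand{\DE}[2]{\ensuremath{\boldsymbol\Delta^{#1}_{#2}}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\PCA}{\ensuremath{\PI11\text{-}\mathsf{CA}_0}}
\newcommand{\Sep}{\ensuremath{\mathbf{Sep}}}
\newcommand{\CA}{\ensuremath{\mathbf{CA}}}
\newcommand{\Br}{\ensuremath{\mathbf{Br}}}
\newcommand{\Bd}{\ensuremath{\mathbf{Bd}}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{abstract}
We call a theorem robust if its computational strength does not change
when infinitely many instances are solved at once, each under a finite
side condition. Assuming determinacy, and working relative to an
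oracle, we show that every robust theorem with compact solution sets is
equivalent to a term of a single well-ordered chain of comprehension
and separation principles. The chain contains the counterparts of the
five main systems of reverse mathematics. A robust theorem with closed
solution sets belongs to the chain or lies above arithmetical
transfinite recursion. For theorems with finitely many possible
answers, the sequential form always belongs to the chain. Determinacy
hypotheses are not needed for Borel problems, nor for the first levels.
In particular, every robust theorem with closed solution sets and the
same $\omega$-models as \WKL\ is continuously Weihrauch equivalent to
Weak K\"{o}nig's Lemma.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics (\cite{sosoa}) and computable analysis
(\cite{BGP}) both measure the strength of theorems, and both keep
meeting the same few levels. In reverse mathematics these are the
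systems \RCA, \WKL, \ACA, \ATR\ and \PCA, known as the big five. The
purpose of this paper is to derive such a linear picture from a
structural hypothesis on the theorems being measured.

Gherardi and Marcone (\cite{GM}) introduced a multi-valued function
\Sep, which separates two disjoint enumerated sets, as the counterpart
of \WKL. They proved that the separable Hahn-Banach Theorem is
equivalent to \Sep\ under what is now called Weihrauch reducibility.
They also formulated a general expectation (\cite[\S5]{GM}): theorems
of \RCA\ should yield computable functions, and most theorems
equivalent to \WKL\ should yield mutually equivalent functions. Their
own examples show that this needs some hypothesis. The expectation has
since been confirmed for many theorems, one at a time.

Behind this lies the question of why so few levels occur. Montalb\'an
(\cite{Mon}) counts it among the driving questions of reverse
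mathematics. He suggests that the big five stand out for being
\emph{robust}, i.e.\ equivalent to small perturbations of themselves.
We give one precise meaning to this word, and prove that it forces a
classification.

View a theorem as a problem $g$, with instances $x$ and sets of
solutions $g(x)\subseteq\Bai$. We use two perturbations. The first asks
for a solution extending one of finitely many given strings, under the
promise that there is one. The second asks for solutions to a sequence
of instances, and turns $g$ into its sequential form $\widehat g$.
Applying one after the other gives a problem $g^\sharp$, and $g$ is
\emph{robust} when it is equivalent to $g^\sharp$. All reductions may
use a fixed oracle. We define a well-ordered chain
\[
\CA_0,\ \Sep_0,\ \CA_1,\ \Sep_1,\ \dots,\ \CA_\xi,\ \Sep_\xi,\ \dots
\]
of comprehension and separation principles. The usual counterparts of
the big five in computable analysis are $\CA_0$, $\Sep_0$, $\CA_1$,
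$\CA_{\omega_1}$ and $\CA_{\omega_1+1}$. Under the Axiom of Determinacy
our main results are the following.
\begin{enumerate}[(1)]
\item If the sets $g(x)$ are closed, then $g^\sharp$ is uniformly
equivalent to $\CA_\alpha$ or $\Sep_\alpha$ for a countable $\alpha$,
or it lies above $\CA_{\omega_1}$ (Theorem \ref{closed}).
\item If the sets $g(x)$ are compact subsets of \Can, then $g^\sharp$
is nonuniformly equivalent to a term of the chain (Theorem
\ref{compact}).
\item If $g$ has finitely many possible answers, then already
$\widehat g$ is nonuniformly equivalent to a term of the chain (Theorem
\ref{finite}).
\end{enumerate}
For Borel problems these are theorems of $\mathsf{ZFC}$. At the first
three levels (1) holds in $\mathsf{ZFC}$ without any definability
assumption. This proves the expectation of Gherardi and Marcone,
relative to an oracle, for all robust theorems with closed solution
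sets (Corollary \ref{transfer}). There are also consequences for
provability. For instance, modulo a true $\Sigma^1_2$ sentence, the
sequential form of any true arithmetical statement with finitely many
answers is provable in \RCA, equivalent to \WKL, or equivalent to \ACA\
(Theorem \ref{formal}). We do not claim that all natural theorems are
robust: the intermediate value theorem is not.

The closest earlier work concerns single-valued functions. Steel
(\cite{St82}) proved the part of the uniform Martin conjecture which
says that jump operators are prewellordered, and Becker (\cite{Bec})
described these operators by pointclasses. From Steel's theorem Kihara
(\cite{Kih}) deduced that parallelized single-valued functions are
prewellordered by continuous Weihrauch reducibility. These results
cannot account for \WKL, since \Sep\ is not equivalent to a
single-valued function on Baire space. For problems with two answers,
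comparability comes from Wadge's Lemma for pairs of sets (\cite{Wad},
see also \cite{Kih}). With three answers, or with compact solution
sets, the uniform classification of sequential forms by our chain is
false (Subsection \ref{limits}). Brattka (\cite{Bra}) and Pauly and
Sold\`a (\cite{PS}) used games to find least discontinuous problems and
to prove related dichotomies, and our games are of the same kind.
Fujiwara and Yokoyama (\cite{FY}) gave sufficient conditions for a
sequential statement to imply \WKL\ or \ACA.

The main difficulty is that a winning strategy only provides, for each
question, one answer which is certainly wrong. We recover right answers
from wrong ones by an argument descending from Jockusch's work on
bounded diagonally noncomputable functions (\cite{Joc}) and from the
Nonspeedup Theorem (\cite{BGGO}). Jockusch's argument searches for
converging computations. At high levels of the chain no such search is
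available, and Lemma \ref{avoid} replaces it.

Section \ref{section:problems} defines robustness and Section
\ref{section:chain} builds the chain. Result (3) is proved in Section
\ref{section:finite}, and is used in Section \ref{section:robust} to
prove (1) and (2). Section \ref{section:rm} contains the consequences
for reverse mathematics and the counterexamples.

\subsection{Notation and conventions}
We write $\lambda$ for the empty string, $\sigma*a$ for the string
$\sigma$ followed by $a$, and $y[n]$ for the initial segment of $y$ of
length $n$. If $F$ is a finite set of strings, $[F]$ is the set of
$y\in\Bai$ which extend a member of $F$. Tuples and sequences of
elements of \Bai, possibly together with finite data, are identified
with elements of \Bai. The complement of $A$ is $\neg A$.

Unless otherwise stated we work in
$\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$. Under large cardinal hypotheses
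this theory holds in $L(\mathbb R)$, so the results then apply to every
problem definable in second order arithmetic. Remark \ref{borel}
discusses the Borel case.

\section{Problems and their perturbations}\label{section:problems}

\subsection{Reducibility}
A \emph{problem} is a multi-valued function $f:\sbsq\Bai\toto\Bai$ or
$f:\sbsq\Bai\toto\N$ with nonempty domain. When we define a problem by
a formula for $f(x)$, its domain consists of the $x$ for which this set
is defined and nonempty. A \emph{selector} of $f$ is a function $u$ on
$\dom(f)$ with $u(x)\in f(x)$ for all $x$. We say that $f$ is
\emph{continuous} if it has a continuous selector.

\begin{definition}[Uniform and nonuniform reductions]
We write $f\ured g$ if there are a continuous $H:\dom(f)\to\dom(g)$ and
a partial continuous $K$ such that $K(x,y)\in f(x)$ whenever
$y\in g(H(x))$. We write $f\nred g$ if there are such an $H$ and
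$z\in\Bai$ such that $x\oplus y\oplus z$ computes an element of $f(x)$
whenever $y\in g(H(x))$. The associated equivalences are $\ueq$ and
$\neqv$.
\end{definition}

Thus $\ured$ is Weihrauch reducibility relative to an oracle. It
implies $\nred$, which implies the usual nonuniform computable
reducibility relative to an oracle.

The \emph{sequential form}, or parallelization (\cite{BG}), of $f$ is
$\widehat f((x_n)_n)=\prod_nf(x_n)$. If $f\ured g$ then
$\widehat f\ured\widehat g$. Countably many independent applications of
$\widehat f$ can be merged into one, and we do this without comment.

\subsection{Robustness}
A problem $g$ is \emph{closed} if each $g(x)$ is a closed subset of
\Bai, and \emph{compact} if each $g(x)$ is a closed subset of \Can. It
is \emph{finite} if it takes values in $\{0,\dots,m\}$ for a fixed $m$.
For finite $f$ we let $\overline f$ be the total problem which agrees
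with $f$ on $\dom(f)$ and allows every answer elsewhere.

Every theorem $\forall x(\psi(x)\to\exists y\,\varphi(x,y))$ with
$\varphi\in\Pi^0_2$ has an equivalent closed formulation, obtained by
adding to $y$ witnesses for the existential quantifier of $\varphi$. No
restriction on $\psi$ is needed.

\begin{definition}[Robust problems]
For $g:\sbsq\Bai\toto\Bai$ let
\[
g^\loc(x,F)=g(x)\cap[F]\qquad\text{and}\qquad
g^\sharp=\widehat{g^\loc},
\]
where $F$ ranges over finite sets of strings. We say that $g$ is
\emph{robust} if $g^\sharp\ueq g$.
\end{definition}

Taking $F=\{\lambda\}$ shows that $\widehat g\ured g^\sharp$.

\begin{ex}
If $g$ is single-valued then $g^\sharp\ueq\widehat g$. Hence the Turing
jump, arithmetical transfinite recursion and \PI11-comprehension are
robust.

If $g(x)$ is the set of paths of a binary tree computed from $x$, then
$g^\sharp\ured\Sep$. So $g$ is robust as soon as $\Sep\ured g$. This
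applies to Weak K\"{o}nig's Lemma. It also applies to the Hahn-Banach
Theorem, with extensions named by paths as in \cite[\S8]{GM}.
\end{ex}

\section{Comprehension and separation}\label{section:chain}

\subsection{A hierarchy of pointclasses}
A \emph{pointclass} is a family $\Gamma$ of subsets of \Bai\ closed
under continuous preimages. Its dual is
$\check\Gamma=\set{\neg A}{A\in\Gamma}$. It has the \emph{separation
property} if any two disjoint members are separated by a set in
$\Gamma\cap\check\Gamma$. Write $A\leq_wB$ if $A$ is a continuous
preimage of $B$. We use the following facts.
\begin{enumerate}[(W1)]
\item For all $A$ and $B$, either $A\leq_wB$ or $\neg B\leq_wA$, via a
Lipschitz map. Moreover $\leq_w$ is well-founded, and every pointclass
$\Gamma\neq\check\Gamma$ has a universal set (Wadge, Martin and Monk;
see \cite{VWb}).
\item If $A\leq_w\neg A$ and $A$ is not clopen, there is a partition of
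\Bai\ into clopen sets $U_n$ with $A\cap U_n<_wA$ for all $n$ (Steel
and Van Wesep; see \cite{VWb}).
\item If $\Gamma\neq\check\Gamma$, exactly one of $\Gamma$ and
$\check\Gamma$ has the separation property (\cite{VWa,St81a}).
\end{enumerate}

We define pointclasses $\Gamma_\xi$ by recursion, and put
$\Delta_\xi=\Gamma_\xi\cap\check\Gamma_\xi$. Let $\mcB_\xi$ be the
Boolean algebra generated by the clopen sets and
$\bigcup_{\eta<\xi}\Gamma_\eta$. If $\xi$ has countable cofinality
(this includes $0$ and the successors), $\Gamma_\xi$ consists of the
countable unions of members of $\mcB_\xi$.

If $\xi$ has uncountable cofinality, then
$\mcB_\xi=\bigcup_{\eta<\xi}\Gamma_\eta$ is a $\sigma$-algebra. If it
contains all sets, the recursion stops. Otherwise take a
$\leq_w$-minimal $A\notin\mcB_\xi$. By (W2), $A\nleq_w\neg A$. By (W1),
the pointclass $\set{B}{B\leq_wA}$ and its dual intersect exactly in
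$\mcB_\xi$. Let $\Gamma_\xi$ be the one which lacks the separation
property. In this case $\Delta_\xi=\mcB_\xi$.

Notice that $\Gamma_\alpha=\SI0{1+\alpha}$ for $\alpha<\omega_1$, and
that $\Gamma_{\omega_1}=\PI11$.

\begin{lemma}\label{classes}
\begin{enumerate}[(1)]
\item $\Gamma_\xi$ has a universal set, is closed under finite
intersections, and lacks the separation property.
\item $\Delta_\xi$ is a Boolean algebra including $\mcB_\xi$. If $A$
and $\neg A$ are countable unions of members of $\Delta_\xi$, then
$A\in\Delta_\xi$.
\item Every subset of \Bai\ belongs to some $\Delta_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\xi$ has countable cofinality. Then $\Gamma_\xi$ is closed
under countable unions and finite intersections, which gives (2). A
universal set is built from those of countably many earlier classes, as
for the Borel hierarchy. Since $\mcB_\xi$ is an algebra, $\Gamma_\xi$
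has the reduction property. A class with reduction and a universal set
lacks separation (\cite[22.15]{Kec}).

If $\xi$ has uncountable cofinality, only closure under intersections
needs proof, and we use an argument of Steel (\cite{St81b}). Suppose
some union of two members of $\check\Gamma_\xi$ is not in
$\check\Gamma_\xi$. By (W1) every $C\in\Gamma_\xi$ has the form
$A_0\cup A_1$ with $A_i\in\check\Gamma_\xi$. Separate $A_i$ from
$\neg C$ by $D_i\in\Delta_\xi$. Then $C=D_0\cup D_1\in\Delta_\xi$,
contradicting $\Gamma_\xi\neq\check\Gamma_\xi$.

By (1) no $\Gamma_\xi$ is closed under complements. Hence the classes
increase strictly and the recursion stops, which gives (3).
\end{proof}

\subsection{The chain}
Fix a universal set $W_\xi\subseteq\Bai$ for $\Gamma_\xi$. Every member
of $\Gamma_\xi$ is a continuous preimage of $W_\xi$, so the choice does
not affect the degrees below.

\begin{definition}[$\CA_\xi$ and $\Sep_\xi$]
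Let $d_\xi(p_0,p_1)=i$ if $p_i\in W_\xi$ and $p_{1-i}\notin W_\xi$, and
let $d_\xi$ be undefined on all other pairs. Let
$s_\xi(p_0,p_1)=\set{i<2}{p_{1-i}\notin W_\xi}$. We put
\[
\CA_\xi=\widehat{d_\xi}\qquad\text{and}\qquad\Sep_\xi=\widehat{s_\xi}.
\]
We also let $c_\xi(p)=0$ if $p\in W_\xi$, and $c_\xi(p)=1$ otherwise.
\end{definition}

Thus $\CA_\xi$ is $\Delta_\xi$-comprehension and $\Sep_\xi$ is
$\Gamma_\xi$-separation. For $\xi<\eta$ we clearly have
$\CA_\xi\ured\Sep_\xi\ured\widehat{c_\xi}\ured\CA_\eta$. We refer to the
problems $\CA_\xi$ and $\Sep_\xi$, in this order, as \emph{the chain}.

\begin{lemma}\label{product}
Let $(\eta_n)$ be a nondecreasing sequence with
$\xi=\sup_n(\eta_n+1)$, and let $e(n,p)=c_{\eta_n}(p)$. Then
$\CA_\xi\ueq\widehat e$. In particular
$\CA_{\eta+1}\ueq\widehat{c_\eta}$.
\end{lemma}
\begin{proof}
Since each $W_{\eta_n}$ is in $\Delta_\xi$, we have
$\widehat e\ured\CA_\xi$. Conversely, write $W_\xi=\bigcup_jA_j$ with
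$A_j\in\mcB_\xi$. Finitely many values of $e$ decide membership in
$A_j$. To find $d_\xi(p_0,p_1)$, search for $i$ and $j$ with
$p_i\in A_j$.
\end{proof}

\begin{remark}\label{landmarks}
The first terms are familiar. $\CA_0$ is continuous and
$\Sep_0\ueq\Sep$. For countable $\alpha$, $\CA_\alpha$ is equivalent to
the $\alpha$-th Turing jump, taken relative to a presentation of
$\alpha$, and $\Sep_\alpha$ is Weak K\"{o}nig's Lemma for trees
computable in that jump. The problem $\CA_{\omega_1}$ is
\DE11-comprehension. By \cite[\S3]{KMP} it is equivalent to
arithmetical transfinite recursion, and to finding the path of a
subtree of $\N^{<\N}$ which has exactly one path. Finally,
$\Sep_{\omega_1}$ is \PI11-separation and $\CA_{\omega_1+1}$ is
\PI11-comprehension.

These terms are pairwise inequivalent, even under $\neqv$. Indeed, for
$\xi\leq\omega_1$ the usual inseparable pairs give
$\Sep_\xi\nnred\CA_\xi$, while the low basis theorem and Gandy's basis
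theorem give $\CA_{\xi+1}\nnred\Sep_\xi$. We make no claim about
strictness further up.
\end{remark}

\subsection{Two games}
Let $f:\sbsq\Bai\toto\N$ and $u:\sbsq\Bai\to\N$, and let
$h,t:\Bai\to\Bai$ be continuous. We say that $h$ \emph{solves $f$ by
$u$} if $h(x)\in\dom(u)$ and $u(h(x))\in f(x)$ for all $x\in\dom(f)$.
We say that $t$ \emph{avoids $u$ by $f$} if $t(p)\in\dom(f)$ and
$u(p)\notin f(t(p))$ for all $p\in\dom(u)$.

\begin{lemma}\label{game}
\begin{enumerate}[(1)]
\item Either some $h$ solves $f$ by $u$, or some $t$ with
$\ran(t)\subseteq\dom(f)$ avoids $u$ by $f$.
\item Either some $h$ with $\ran(h)\subseteq\dom(u)$ solves $f$ by $u$,
or some $t$ avoids $u$ by $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Players I and II alternately play the digits of $x$ and of $p$. For
(1), II wins if $x\notin\dom(f)$, or if $p\in\dom(u)$ and
$u(p)\in f(x)$. For (2), II wins if $p\in\dom(u)$ and, in case
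$x\in\dom(f)$, also $u(p)\in f(x)$. In both games a winning strategy
for II gives $h$, and one for I gives $t$.
\end{proof}

\begin{definition}[Tame functions]
A function $u:\sbsq\Bai\to\N$ is \emph{$\xi$-tame} if for every
continuous $h:\Bai\to\dom(u)$ all fibers of $u\circ h$ belong to
$\Delta_\xi$.
\end{definition}

\begin{lemma}\label{tame}
For $u:\sbsq\Bai\to\N$ the following are equivalent:
\begin{enumerate}[(i)]
\item $u\ured\CA_\xi$;
\item $u$ is $\xi$-tame;
\item for each $a$, the sets $u^{-1}(a)$ and
$\dom(u)\setminus u^{-1}(a)$ are included in disjoint members of
$\Gamma_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ and $K$ witness (i), and let $h:\Bai\to\dom(u)$ be continuous.
Each digit of $\CA_\xi\circ H\circ h$ is a total function with fibers
in $\Delta_\xi$. Since $K$ is continuous, every fiber of $u\circ h$ is
a countable union of members of $\Delta_\xi$. So is its complement,
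which is the union of the other fibers. Lemma \ref{classes}(2) gives
(ii).

Assume (ii) and fix $a$. On $\dom(u)$ let $u'$ be $0$ where $u=a$ and
$1$ elsewhere. Then $u'$ is $\xi$-tame. Take disjoint
$P_0,P_1\in\Gamma_\xi$ which no member of $\Delta_\xi$ separates, and
let $f$ have domain $P_0\cup P_1$ and value $i$ on $P_i$. Apply Lemma
\ref{game}(2) to $f$ and $u'$. The first alternative would separate
$P_0$ from $P_1$. Hence some $t$ avoids $u'$ by $f$, and
$t^{-1}(P_1)$ and $t^{-1}(P_0)$ witness (iii).

If (iii) holds, $\CA_\xi$ decides for each $a$ whether $u(x)=a$. This
gives (i).
\end{proof}

We record three consequences. First, since $\CA_\xi$ is single-valued,
a problem $f$ with values in $\N$ satisfies $f\ured\CA_\xi$ exactly
when it has a $\xi$-tame selector. Second, by (iii),
\begin{equation}\label{total}
\text{if $f$ has values in $\{0,1\}$ and $f\ured\CA_\xi$, then
$\overline f\ured\Sep_\xi$.}
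\end{equation}
Third, if $u$ is $\xi$-tame and $h$ solves $f$ by $u$, then the
restriction of $u\circ h$ to $\dom(f)$ is a $\xi$-tame selector. Lemma
\ref{game}(1) therefore gives the following.

\begin{cor}\label{avoidtame}
If $f:\sbsq\Bai\toto\N$, $f\nured\CA_\xi$, and $u$ is $\xi$-tame, then
some continuous $t:\Bai\to\dom(f)$ avoids $u$ by $f$.
\end{cor}

\section{Problems with finitely many answers}\label{section:finite}

\subsection{Computing from wrong answers}
If $e$ is a partial function with values in $\{0,1\}$, we let
$e^{[m]}$ search an $m$-tuple for the first argument on which $e$ is
$1$. Precisely, for $i\leq m$,
\[
e^{[m]}(p_0,\dots,p_{m-1})=i\iff
\forall j<i\ e(p_j)=0\ \land\ (i=m\lor e(p_i)=1).
\]
If there is no such $i$ the value is undefined. Notice that $e$ need
not be defined on the arguments after $p_i$. An equation such as
$e(p)=0$ includes the assertion that $e(p)$ is defined.

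\begin{lemma}[Wrong answer lemma]\label{avoid}
Let $\rho:\sbsq\N\to\{0,1\}$ be arbitrary. Suppose $Y$ computes a total
function $y:\N^m\to\{0,\dots,m\}$ which differs from $\rho^{[m]}$
wherever the latter is defined.
\begin{enumerate}[(1)]
\item Some set $E$ which is c.e.\ in $Y$ includes $\rho^{-1}(0)$ and is
disjoint from $\rho^{-1}(1)$.
\item Suppose that for each $c<2$ there is a set $E_c\subseteq\N^2$,
c.e.\ in $Y$, such that whenever exactly one of $\rho(n)=0$ and
$\rho(i)=c$ holds we have
\[
(n,i)\in E_c\iff\rho(n)=0.
\]
Then $Y$ computes a total $\{0,1\}$-valued extension of $\rho$.
\item If $\rho$ is total then $Y$ computes $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $m$ is the least number for which $Y$ computes such
a function. Then $m\geq1$, because $\rho^{[0]}$ has value $0$.

(1) Let $E=\set{n}{\exists\vec n\in\N^{m-1}\ y(n,\vec n)=0}$. If
$\rho(n)=1$ then $\rho^{[m]}(n,\vec n)=0$ for all $\vec n$, so
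$n\notin E$. If $\rho(n)=0$ then
$\rho^{[m]}(n,\vec n)=1+\rho^{[m-1]}(\vec n)$. In this case $n\in E$,
since otherwise $\vec n\mapsto y(n,\vec n)-1$ contradicts the
minimality of $m$.

(2) Call $\vec n\in\N^{m-1}$ \emph{null} if $\rho$ is $0$ on all its
entries. If $\vec n$ is null and $\rho(i)=c$ then
$\rho^{[m]}(\vec n,i)=m-c$. Hence
\begin{equation}\label{null}
\text{if $\vec n$ is null and $y(\vec n,i)=m-c$, then $\rho(i)=c$
fails.}
\end{equation}
We claim that for every $i$ there is a null $\vec n$ with
$y(\vec n,i)\geq m-1$. If $i$ is a counterexample, let
$y'(\vec n)=\min\{y(\vec n,i),m-1\}$. On null tuples
$\rho^{[m-1]}$ has value $m-1$, and $y'$ is smaller. If
$\rho^{[m-1]}(\vec n)=j<m-1$, then also $\rho^{[m]}(\vec n,i)=j$, so
$y'(\vec n)\neq j$. Thus $y'$ contradicts the minimality of $m$.

Given $i$, search for $c<2$ and $\vec n$ such that $y(\vec n,i)=m-c$
and $(n,i)\in E_c$ for every entry $n$ of $\vec n$. Output $1-c$. The
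search succeeds, because by \eqref{null} the tuple provided by the
claim qualifies, with $c=m-y(\vec n,i)$. Suppose it returns $c$ and
$\vec n$, and that $\rho(i)=c$. Then $\vec n$ is null by the hypothesis
on $E_c$, contradicting \eqref{null}. So the output is $\rho(i)$
whenever this is defined.

(3) Here $E=\rho^{-1}(0)$, and we apply (2) with $E_0=E_1=E\times\N$.
\end{proof}

The Lemma will be used as follows. Suppose $f$ has values in
$\{0,\dots,m\}$ and $t$ avoids $e^{[m]}$ by $f$. Given a sequence
$(p_n)$, apply $\widehat f$ to the points
$t(p_{n_0},\dots,p_{n_{m-1}})$, provided they all lie in $\dom(f)$.
Every solution is a function $y$ as in the Lemma, for
$\rho(n)=e(p_n)$. When $m=1$ the function $y$ itself extends $\rho$,
so that no nonuniformity arises.

\subsection{Two dichotomies}
In the rest of this section $f$ has values in $\{0,\dots,m\}$, with
$m\geq1$. In the next two proofs we drop the subscript $\xi$ from
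$\Gamma$, $\Delta$, $W$, $d$, $s$ and $c$.

\begin{theorem}\label{first}
Either $f\ured\CA_\xi$ or $\Sep_\xi\nred\widehat f$. If $m=1$, the
second reduction is uniform.
\end{theorem}
\begin{proof}
Assume $f\nured\CA_\xi$, so that Corollary \ref{avoidtame} applies. If
$m=1$, we apply it to the tame function $d$ and obtain $s\ured f$. In
general we distinguish two cases.

\emph{Case 1: $C\cup A\in\Gamma$ for all $C\in\Delta$ and
$A\in\Gamma$.} We first show that $d^{[m]}$ is $\xi$-tame. Let
$h:\Bai\to\dom(d^{[m]})$ be continuous, with components
$h_0,\dots,h_{m-1}$, and let
\[
C_i=\set{x}{\forall j<i\ d(h_j(x))=0}.
\]
Suppose $i<m$ and $C_i\in\Delta$. For $b<2$ let $A_b\in\Gamma$ be the
set of $x$ such that the $b$-th member of the pair $h_i(x)$ is in $W$.
Since $d\circ h_i$ is defined on $C_i$, we have $C_{i+1}=C_i\cap A_0$
and $\neg C_{i+1}=\neg C_i\cup A_1$. Both sets are in $\Gamma$. By
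induction all $C_i$ are in $\Delta$, and hence so are the fibers of
$d^{[m]}\circ h$.

Let $t:\Bai\to\dom(f)$ avoid $d^{[m]}$ by $f$. Given an instance
$((p_{n,0},p_{n,1}))_n$ of $\Sep_\xi$, consider the partial functions
\[
\rho(n)=d(p_{n,0},p_{n,1})\qquad\text{and}\qquad
\rho_b(n,i)=d(p_{n,0},p_{i,b})\quad(b<2).
\]
One application of $\widehat f$ yields $Y$ which satisfies the
hypothesis of Lemma \ref{avoid} for all three. Since $p_{n,0}$ and
$p_{n,1}$ are never both in $W$, $\rho(n)=b$ is equivalent to
$p_{n,b}\in W$. Therefore part (1) of the Lemma, applied to $\rho_b$,
gives the set $E_b$ required in part (2) for $\rho$. So $Y$ computes a
total extension of $\rho$, which solves the instance.

\emph{Case 2: otherwise.} Some union of a set in $\Delta$ and a set in
$\Gamma$ is not reducible to $W$. By (W1), $\neg W$ is reducible to
this union, so $\neg W=C\cup A$ with $C\in\Delta$ and $A\in\Gamma$. Let
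$e_0$ be the characteristic function of $C$, and let $e_1$ be the
restriction of $c$ to $\neg C$. Both are $\xi$-tame, the latter because
$W$ and $A$ are complementary on $\neg C$. As $\Delta$ is an algebra,
the restriction of $e_j^{[m]}$ to $\dom(e_j)^m$ is $\xi$-tame. Let
$t_j:\Bai\to\dom(f)$ avoid it by $f$.

Given any sequence $(p_n)$, apply $\widehat f$ to the images of all its
$m$-tuples under $t_0$ and $t_1$. By Lemma \ref{avoid}(3) a solution
computes $R=\set{n}{p_n\notin C}$. By the same Lemma, applied along an
enumeration of $R$, it computes $c(p_n)$ for $n\in R$. For $n\notin R$
we have $c(p_n)=1$. Hence $\Sep_\xi\ured\widehat c\nred\widehat f$.
\end{proof}

\begin{theorem}\label{second}
Either $\overline f\ured\Sep_\xi$ or $\CA_{\xi+1}\nred\widehat f$. If
$m=1$, the second reduction is uniform.
\end{theorem}
\begin{proof}
For each permutation $\pi$ of $\{0,\dots,m\}$ apply Lemma \ref{game} to
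the total function $\pi\circ c^{[m]}$. Suppose that one of these
functions is avoided by $f$. Applying $\pi^{-1}$ to the answers and
using Lemma \ref{avoid}(3), we get $\widehat c\nred\widehat f$,
uniformly if $m=1$. By Lemma \ref{product} this is the second
alternative.

Otherwise, for every $\pi$ some $h_\pi$ solves $f$ by
$\pi\circ c^{[m]}$. Put $\ell_\pi=c^{[m]}\circ h_\pi$. Then
$\pi(\ell_\pi(x))\in f(x)$ for $x\in\dom(f)$, and each set
$\set{x}{\ell_\pi(x)\geq i}$ is in $\Gamma$. For every string $w$ of
distinct answers with $|w|\leq m$ let
\[
G_w=\set{x}{\ell_\pi(x)\geq|w|\text{ for every $\pi$ extending }w}.
\]
Then $G_w\in\Gamma$ and $G_\lambda=\Bai$. For $x\in\dom(f)$ and an
answer $a\notin f(x)$ not occurring in $w$, we have
\begin{equation}\label{step}
x\in G_w\implies|w|<m\ \text{ and }\ x\in G_{w*a}.
\end{equation}
Indeed, if $\pi$ extends $w*a$ then $\pi(|w|)\notin f(x)$. So
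$\ell_\pi(x)\neq|w|$, and therefore $\ell_\pi(x)>|w|$.

By \eqref{total}, $\overline d\ured\Sep_\xi$. Hence, given any $x$, one
application of $\Sep_\xi$ chooses from each pair of the sets $G_w$ one
which contains $x$ if either does. By successive comparisons we can
then make such a choice from any nonempty family of these sets. Let
$w_0=\lambda$. For $i<m$ choose an extension $w_{i+1}$ of $w_i$ by one
new answer, so that $x\in G_{w_{i+1}}$ if this is possible. Output the
only answer $a$ which does not occur in $w_m$.

Suppose $x\in\dom(f)$ and $a\notin f(x)$. By \eqref{step} and
induction, $x\in G_{w_i}$ for all $i\leq m$. For $i=m$ this contradicts
\eqref{step}. Hence $\overline f\ured\Sep_\xi$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{finite}
For every finite problem $f$ there is $\xi$ such that
\[
f\ured\CA_\xi\nred\widehat f\qquad\text{or}\qquad
\overline f\ured\Sep_\xi\nred\widehat f.
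\]
Thus $\widehat f\neqv\CA_\xi$ or $\widehat f\neqv\Sep_\xi$, and the
sequential forms of finite problems are prewellordered by $\nred$. If
$f$ has two possible answers, all this holds with $\ured$ in place of
$\nred$.
\end{theorem}
\begin{proof}
By Lemma \ref{classes}(3) the selector $x\mapsto\min f(x)$ is
$\xi$-tame for some $\xi$. Let $\xi$ be least such that
$f\ured\CA_\xi$. If $\xi=0$ we are done, since $\CA_0$ is continuous.

If $\xi=\eta+1$, then $\Sep_\eta\nred\widehat f$ by Theorem
\ref{first}. By Theorem \ref{second}, either
$\overline f\ured\Sep_\eta$ or $\CA_\xi\nred\widehat f$.

Suppose $\xi$ is a limit of countable cofinality, and take $(\eta_n)$
and $e$ as in Lemma \ref{product}. Let $e_j$ be the restriction of $e$
to the pairs $(n,p)$ with $n\leq j$. Then $e_j^{[m]}$, on
$\dom(e_j)^m$, is $(\eta_j+1)$-tame. By Corollary \ref{avoidtame} some
$t_j$ avoids it by $f$. On each $m$-tuple of pairs use $t_j$, where $j$
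is the largest first coordinate. The resulting map avoids $e^{[m]}$ by
$f$. Lemma \ref{avoid}(3) gives
$\CA_\xi\ueq\widehat e\nred\widehat f$.

Finally suppose $\xi$ has uncountable cofinality. The restriction $u$
of $d_\xi^{[m]}$ to $\dom(d_\xi)^m$ is $\xi$-tame. If some
$h:\Bai\to\dom(u)$ solved $f$ by $u$, the fibers of $u\circ h$ would
lie in $\Delta_\xi$, and hence in $\Delta_\eta$ for some $\eta<\xi$.
This contradicts the minimality of $\xi$. By Lemma \ref{game}(2) some
$t$ avoids $u$ by $f$. All entries of an instance of $\CA_\xi$ are in
$\dom(d_\xi)$, so Lemma \ref{avoid}(3) gives
$\CA_\xi\nred\widehat f$.

When $m=1$ each of these reductions is uniform.
\end{proof}

\section{Robust problems}\label{section:robust}

\subsection{Branching and bounding}
Let $g$ be closed. A string is \emph{extendible} for $x$ if some
element of $g(x)$ extends it. We associate two problems with $g$:
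\begin{align*}
\Br_g(x,F_0,F_1)&=\set{i<2}{g(x)\cap[F_i]\neq\emptyset},\\
\Bd_g(x,\sigma)&=\set{n}{\exists a\leq n\ (\sigma*a\text{ is extendible
for }x)}.
\end{align*}
Both reduce uniformly to $g^\loc$, through the side conditions
$F_0\cup F_1$ and $\{\sigma\}$ respectively. The next Lemma provides a
converse.

\begin{lemma}\label{upper}
Let $g$ be closed and suppose $\Bd_g\ured\CA_\xi$.
\begin{enumerate}[(1)]
\item If $\overline{\Br_g}\ured\Sep_\xi$, then
$g^\sharp\ured\Sep_\xi$.
\item If $\Br_g\ured\CA_\xi$ and $\Gamma_\xi$ is closed under countable
unions, then $g^\sharp\ured\CA_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a finite set contains an extendible string, we can find one by
repeatedly splitting the set and asking $\Br_g$. Given
$(x,F)\in\dom(g^\loc)$, find in this way an extendible $\sigma_0\in F$.
Given $\sigma_j$, ask for $n\in\Bd_g(x,\sigma_j)$ and find an
extendible $\sigma_{j+1}$ in $\set{\sigma_j*a}{a\leq n}$. Since $g(x)$
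is closed, $y=\bigcup_j\sigma_j$ belongs to $g(x)\cap[F]$. This
procedure only asks questions in the domains of $\Br_g$ and $\Bd_g$.
Fix a $\xi$-tame selector $v$ of $\Bd_g$.

(1) One application of $\Sep_\xi$ answers
$\overline{\Br_g}(x,F_0,F_1)$ for all $F_0$ and $F_1$. By Lemma
\ref{tame}(iii) it also gives, for all $\sigma$ and $a$, a bit which
tells whether $v(x,\sigma)=a$ in case $\sigma$ is extendible. This is
enough to run the procedure.

(2) Run the procedure with $v$ and a $\xi$-tame selector of $\Br_g$. By
Lemma \ref{tame}(iii), their fibers are traces of sets in $\Gamma_\xi$
on their domains. Hence the inputs producing a given finite sequence of
questions and answers form the trace on $\dom(g^\loc)$ of a finite
intersection of sets in $\Gamma_\xi$. Taking countable unions, we see
that $y(n)=a$ and $y(n)\neq a$ both define traces of sets in
$\Gamma_\xi$. Therefore $\CA_\xi$ computes $y$.
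\end{proof}

Bounding problems contribute no separation principles at countable
levels.

\begin{lemma}\label{bound}
Let $f:\sbsq\Bai\toto\N$ be such that every $f(x)$ is closed upward.
Either $\widehat f\ueq\CA_\alpha$ for some $\alpha<\omega_1$, or
$\CA_{\omega_1}\ured\widehat f$.
\end{lemma}
\begin{proof}
Notice that if $t$ avoids $u$ by $f$, then every element of $f(t(p))$
exceeds $u(p)$, for $p\in\dom(u)$.

Suppose first that $f\ured\CA_\alpha$ for some countable $\alpha$, and
take the least one. By Lemma \ref{product} it suffices to show
$c_\eta\ured\widehat f$ for all $\eta<\alpha$. We use induction on
$\eta$. Write $W_\eta=\bigcup_jA_j$ with $A_j\in\mcB_\eta$, and for
$p\in W_\eta$ let $u(p)$ be the least $j$ with $p\in A_j$. Then $u$ is
$\eta$-tame, so some $t:\Bai\to\dom(f)$ avoids $u$ by $f$. For every
$p$ and every $n\in f(t(p))$,
\[
p\in W_\eta\iff\exists j\leq n\ p\in A_j.
\]
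By the induction hypothesis $\widehat f$ decides membership in all the
$A_j$. Hence $c_\eta\ured\widehat f$.

Now suppose there is no such $\alpha$. For a tree $T\subseteq\N^{<\N}$
with exactly one path $y_T$, let $u(T,n)=y_T(n)$. If
$h:\Bai\to\dom(u)$ is continuous, the fibers of $u\circ h$ are analytic
and partition \Bai. So they are Borel, and all lie in one
$\Delta_\alpha$ with $\alpha<\omega_1$. Thus no such $h$ solves $f$ by
$u$, and by Lemma \ref{game}(2) some $t$ avoids $u$ by $f$. Given $T$,
$\widehat f$ therefore provides a function majorizing $y_T$. The part
of $T$ below this function is a bounded tree whose only path is $y_T$,
and from it we compute $y_T$ uniformly. By Remark \ref{landmarks},
$\CA_{\omega_1}\ured\widehat f$.
\end{proof}

\subsection{Closed problems}

\begin{theorem}\label{closed}
Let $g$ be closed. Then $g^\sharp\ueq\CA_\alpha$ or
$g^\sharp\ueq\Sep_\alpha$ for some $\alpha<\omega_1$, or else
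$\CA_{\omega_1}\ured g^\sharp$.
\end{theorem}
\begin{proof}
Assume $\CA_{\omega_1}\nured g^\sharp$. By Theorem \ref{finite} and
Lemma \ref{bound}, $\widehat{\Br_g}$ and $\widehat{\Bd_g}$ are
uniformly equivalent to terms of the chain with countable indices, the
second being a comprehension principle. Let $L$ be the later of the two
terms, so that $L\ured g^\sharp$.

If $L=\CA_\alpha$, Lemma \ref{upper}(2) gives $g^\sharp\ured L$. If
$L=\Sep_\alpha$, then $L$ comes from $\Br_g$. In this case
$\overline{\Br_g}\ured\Sep_\alpha$ by Theorem \ref{finite}, and
$\Bd_g\ured\CA_\alpha$. Lemma \ref{upper}(1) gives $g^\sharp\ured L$.
\end{proof}

\subsection{Compact problems}
For compact problems the classification continues through the whole
chain. We use the following observation. If $A\subseteq\Can$ is closed
and each $\tau_n\in2^n$ has an extension in $A$, then the leftmost
cluster point of the $\tau_n$, padded with zeros, belongs to $A$. This
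point is an arithmetical function of the sequence $(\tau_n)$.

\begin{theorem}\label{compact}
Let $g$ be compact. Then $g^\sharp\neqv\CA_\xi$ or
$g^\sharp\neqv\Sep_\xi$ for some $\xi$. In particular the robust
compact problems are prewellordered by $\nred$.
\end{theorem}
\begin{proof}
Here the constant $1$ is a selector of $\Bd_g$. Apply Theorem
\ref{finite} to $\Br_g$. If
$\overline{\Br_g}\ured\Sep_\xi\ured\widehat{\Br_g}$, then
$g^\sharp\ueq\Sep_\xi$ by Lemma \ref{upper}(1). So assume
$\Br_g\ured\CA_\xi\ured\widehat{\Br_g}$. If $\Gamma_\xi$ is closed
under countable unions, then $g^\sharp\ueq\CA_\xi$ by Lemma
\ref{upper}(2).

In the remaining case $\xi$ has uncountable cofinality, so that
$\Delta_\xi$ is a $\sigma$-algebra. By \eqref{total} and Lemma
\ref{upper}(1) we have $\CA_\xi\ured g^\sharp\ured\Sep_\xi$. Consider
the finite problems
\[
f_n(x,F)=\set{y[n]}{y\in g(x)\cap[F]}.
\]
If $f_n\nured\CA_\xi$ for some $n$, Theorem \ref{first} gives
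$\Sep_\xi\nred\widehat{f_n}\ured g^\sharp$, and hence
$g^\sharp\neqv\Sep_\xi$. Otherwise each $f_n$ has a $\xi$-tame selector
$\tau_n$. The leftmost cluster point of the $\tau_n(x,F)$ is a selector
of $g^\loc$. Each of its digits is a Borel function of countably many
$\xi$-tame functions, and so is $\xi$-tame. Hence
$g^\sharp\ueq\CA_\xi$.
\end{proof}

The proof gives a uniform equivalence whenever $\Gamma_\xi$ is closed
under countable unions. This includes all levels up to
\PI11-comprehension.

\begin{remark}\label{borel}
Call a finite problem \emph{Borel} if its graph is Borel, and a closed
problem \emph{Borel} if
$\set{(x,\sigma)}{\sigma\text{ is extendible for }x}$ is Borel. A
compact problem with Borel graph is Borel in this sense, because Borel
sets with compact sections have Borel projections
(\cite[\S28]{Kec}). For Borel problems the proofs of Theorems
\ref{finite}, \ref{closed} and \ref{compact} involve only countable
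ordinals and Borel games. By Borel determinacy they go through in
$\mathsf{ZFC}$, and they produce a term with countable index.
\end{remark}

\section{Consequences for reverse mathematics}\label{section:rm}

\subsection{$\omega$-models}
A Turing ideal, i.e.\ an $\omega$-model of \RCA, \emph{satisfies} a
problem if it contains a solution to each of its instances. If
$f\nred g$, there is $z$ such that every ideal containing $z$ and
satisfying $g$ satisfies $f$.

\begin{cor}\label{models}
Let $h$ be $g^\sharp$ for a closed $g$, or $\widehat f$ for a finite
$f$. There is $z$ such that, among the Turing ideals containing $z$,
one of the following holds:
\begin{enumerate}[(1)]
\item all satisfy $h$;
\item those satisfying $h$ are the models of \WKL;
\item for some countable $\alpha\geq1$, those satisfying $h$ are the
ones closed under the $\alpha$-th jump;
\item all those satisfying $h$ are closed under hyperarithmetical
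reducibility.
\end{enumerate}
The same is true for $h=\widehat g$ with $g$ compact, if we consider
only models of \ACA.
\end{cor}
\begin{proof}
For $\alpha\geq1$, an ideal closed under the $\alpha$-th jump is closed
under the $(\alpha+1)$-th. So $\CA_\alpha$ and $\Sep_\alpha$ are
satisfied by the same ideals containing a suitable oracle. The first
assertion now follows from Theorems \ref{finite} and \ref{closed} and
Remark \ref{landmarks}.

For the second, let $f_n(x)=\set{y[n]}{y\in g(x)}$. If some $f_n$
reduces to no $\CA_\alpha$ with $\alpha<\omega_1$, then
$\CA_{\omega_1}\nred\widehat g$ by Theorem \ref{finite}, and (4) holds.
Otherwise let $\alpha<\omega_1$ be least such that
$f_n\ured\CA_\alpha$ for all $n$. By taking leftmost cluster points, a
model of \ACA\ satisfying $\CA_\alpha$ satisfies $\widehat g$.
Conversely, Theorem \ref{first} gives $\CA_\eta\nred\widehat g$ for all
$\eta<\alpha$. Let $z$ compute a presentation of $\alpha$ and all these
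reductions. If an ideal satisfies $\widehat g$ and contains $x$ and
$z$, it contains a single set computing $(x\oplus z)^{(\eta)}$ for
every $\eta<\alpha$. Jump hierarchies are unique and arithmetically
recognizable. So, as in \cite{EP}, $(x\oplus z)^{(\alpha)}$ is
arithmetical in this set together with $x\oplus z$.
\end{proof}

Thus, of all the separation principles with countable index, only
$\Sep_0$ yields a class of $\omega$-models of its own.

\subsection{The first three levels}
In this subsection we work in $\mathsf{ZFC}$. For $\xi=0$, Lemma
\ref{upper} needs no determinacy: a function reducible to $\CA_0$ is
continuous, and so it satisfies Lemma \ref{tame}(iii).

\begin{theorem}\label{three}
For every closed $g$, either $g^\sharp$ is continuous, or
$g^\sharp\ueq\Sep$, or $\CA_1\ured g^\sharp$.
\end{theorem}
\begin{proof}
Let $A_i=\set{w}{\Br_g(w)=\{i\}}$. Whenever we choose points $w_j$
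converging to $w$, we arrange that $w_j[j]=w[j]$ and that $w_j$ has the
same finite data as $w$.

\emph{Case 1: some $w\in A_i$ is in the closure of $A_{1-i}$, or
$\min\Bd_g$ is unbounded near some $w\in\dom(\Bd_g)$.} Choose $w_j$
converging to $w$ with $w_j\in A_{1-i}$, or with $\min\Bd_g(w_j)>j$,
respectively. Given $p\in\Bai$, let $x_n=w_j$ if $j$ is least with
$p(j)=n$, and $x_n=w$ if $n\notin\ran(p)$. This sequence is computable
from $p$ and the chosen points. An answer for $x_n$ tells whether
$n\in\ran(p)$ in the first situation, and bounds the search for $j$ in
the second. So $g^\sharp$ computes $\ran(p)$, and
$\CA_1\ured g^\sharp$.

If Case 1 fails, then $\Bd_g$ is continuous. Moreover $A_0$ and $A_1$
have disjoint open neighborhoods, since neither meets the closure of
the other. Hence $\overline{\Br_g}\ured\Sep$, and $g^\sharp\ured\Sep$
by Lemma \ref{upper}(1).

\emph{Case 2: Case 1 fails, and some $w\in\dom(\Br_g)$ is in the
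closure of both $A_0$ and $A_1$.} Choose $w^i_j\in A_i$ converging to
$w$. Given $p_0$ and $p_1$ with disjoint ranges, let $x_n=w^i_j$ if $j$
is least with $p_i(j)=n$, and $x_n=w$ if $n$ is in neither range.
Answers for the $x_n$ separate the two ranges. So $\Sep\ured g^\sharp$.

\emph{Case 3: otherwise.} Each point of $\dom(\Br_g)$ has a
neighborhood missing some $A_{1-i}$, and on this neighborhood $i$ is a
correct answer. So $\Br_g$ is continuous, and so is $g^\sharp$ by Lemma
\ref{upper}(2).
\end{proof}

Every $z$ belongs to an $\omega$-model of \RCA\ in which \WKL\ fails,
and to an $\omega$-model of \WKL\ in which \ACA\ fails. Hence
$\omega$-models distinguish the three alternatives, and we obtain the
correspondence expected in \cite{GM}.

\begin{cor}\label{transfer}
Let $g$ be closed and robust. If every Turing ideal satisfies $g$, then
$g$ is continuous. If the ideals satisfying $g$ are exactly the models
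of \WKL, then $g\ueq\Sep$.
\end{cor}

We now turn to provability. Let $P$ be a sentence
$\forall x(\psi(x)\to\exists y\,\varphi(x,y))$ with $\psi$ and
$\varphi$ arithmetical. Its sequential form $\widehat P$ says that
every sequence of instances has a sequence of solutions. Let $P^\sharp$
be the conjunction of $P$ with the following statement: for every
sequence $((x_n,F_n))_n$ such that each $x_n$ is an instance with a
solution in $[F_n]$, there is a sequence of such solutions.

\begin{theorem}\label{formal}
Let $P$ as above be true.
\begin{enumerate}[(1)]
\item If the solution sets of $P$ are closed, there is a true
$\Sigma^1_2$ sentence $\theta$ such that, over $\RCA+\theta$,
$P^\sharp$ is provable, or is equivalent to \WKL, or implies \ACA.
\item If $y$ ranges over $\{0,\dots,m\}$, there is a true $\Sigma^1_2$
sentence $\theta$ such that, over $\RCA+\theta$, $\widehat P$ is
provable, or is equivalent to \WKL, or is equivalent to \ACA.
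\end{enumerate}
\end{theorem}

A true $\Sigma^1_2$ sentence holds in every $\omega$-model containing a
witness for it. Therefore adding $\theta$ does not collapse any of
these systems.

\begin{proof}
Consider first the upper bounds. The assertion that a given
$z$-computable functional is a selector is $\Pi^1_1$ in $z$. So is the
assertion that two given $z$-computable functionals form a reduction to
\Sep. This is also true for the local problem, since the condition for
being an instance, namely $\psi(x)$ together with
$F=\{\lambda\}\lor\exists y\in[F]\,\varphi(x,y)$, is $\Sigma^1_1$. We
let $\theta$ assert that such a $z$ exists. In \RCA\ we can apply a
functional to each term of a sequence on which it is total, and \WKL\
solves sequences of instances of \Sep. This gives provability in \RCA\
or in \WKL\ as appropriate.

For the lower bounds in (1), let $\theta$ assert also the existence of
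the countably many points chosen in Case 1 or Case 2 of Theorem
\ref{three}, each with a solution meeting its side condition. The other
properties used say that certain basic open sets contain no solution,
and are $\Pi^1_1$. The sequence $(x_n)$ of that proof exists in \RCA.
So $P^\sharp$ yields the existence of ranges in Case 1, and the
separation of disjoint ranges in Case 2. These imply \ACA\ and \WKL\
respectively (\cite[Lemmas III.1.3 and IV.4.4]{sosoa}).

In (2) the problem $f$ defined by $P$ is Borel, so Theorems \ref{first}
and \ref{second} apply with $\xi=0$. We may take
$W_0=\set{p}{\exists n\ p(n)\neq0}$. If $f$ is not continuous, some
$t:\Bai\to\dom(f)$ avoids $d_0^{[m]}$ by $f$. If moreover
$f\nured\Sep$, some $t$ avoids $\pi\circ c_0^{[m]}$ by $f$, for some
$\pi$. These maps are given by strategies, and their properties are
$\Pi^1_1$. Let $\theta$ assert their existence, together with the
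$\Pi^1_1$ sentence $P$. The proof of Lemma \ref{avoid} goes through in
\RCA, reading \lq\lq exists\rq\rq\ for \lq\lq is computed by $Y$\rq\rq\
and $\Sigma^0_1$ for \lq\lq c.e.\ in $Y$\rq\rq. Indeed $m$ is standard,
so its minimization is a finite case distinction. Hence $\widehat P$
implies \WKL\ in the first case and \ACA\ in the second. Finally,
$\ACA+P$ proves $\widehat P$ by taking least answers.
\end{proof}

\subsection{Limits of the classification}\label{limits}
The oracle cannot be omitted, since the problem of producing a fixed
noncomputable set is compact and robust. Sequences cannot be omitted
either, as $c_0$ shows. The remaining restrictions are also needed.

\begin{ex}
In Theorem \ref{finite} we cannot replace $\neqv$ by $\ueq$ when there
are three answers. Let $f$ ask for an element of $\{0,1,2\}$ other than
the at most one element enumerated by the instance. Then $\widehat f$
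amounts to finding a $3$-valued diagonally noncomputable function.
Jockusch (\cite{Joc}) showed that such functions compute $2$-valued
ones, but not uniformly, and his proof relativizes. Thus
$\widehat f\neqv\Sep$ while $\Sep\nured\widehat f$.
\end{ex}

\begin{ex}
In Theorems \ref{closed} and \ref{compact} we cannot replace $g^\sharp$
by $\widehat g$. An instance of the following compact problem $g$ may
announce a bit $b$ at some stage $j$, and may later announce a string
$\sigma\in2^j$. If it does both, the solutions are the $y\in\Can$ which
do not begin with $b$ followed by $\sigma$. Otherwise every $y\in\Can$
is a solution. Clearly $\widehat g\ured\Sep$.

For any $z$ there is a $z$-computable sequence of instances whose
$n$-th term copies its announcements from the $n$-th component of the
$n$-th $z$-computable candidate solution. Hence
$\widehat g\nnred\CA_0$.

On the other hand, given a sequence of instances, follow the $n$-th
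until stage $n+2$. If $b$ has appeared, answer with a sequence starting
with $1-b$. If not, answer with random bits, which fail with
probability at most $2^{-n-2}$. So the oracles which compute a solution
from the sequence have positive measure. The oracles which, together
with $z$, compute a set of PA degree relative to $z$ have measure zero
(\cite{JS}, relativized). Hence $\Sep\nnred\widehat g$.
\end{ex}

\begin{ex}
Theorem \ref{compact} does not extend to closed problems. Let
$\mathcal O^x$ be the hyperjump of $x$. Let $N(e,x)$ be
$\Phi_e^{\mathcal O^x}(e)+1$ if this is defined, and $0$ otherwise. Put
$g(e,x)=\set{y\in\Bai}{y(0)\geq N(e,x)}$. A side condition is met by
using a string with largest first entry, so
$g^\sharp\ueq\widehat g$.

No solution to the sequence $((e,x))_e$ is computable from
$\mathcal O^x$. Hence $g^\sharp\nnred\CA_{\omega_1+1}$. Conversely, if
a set is computable from $x\oplus y$ for every $y$ majorizing a fixed
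function, then it is hyperarithmetical in $x$ (\cite{Sol},
relativized). Hence $\CA_{\omega_1+1}\nnred g^\sharp$, and $g^\sharp$
is not equivalent to any term of the chain.
\end{ex}

\end{document}
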